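\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{amscd}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def \Z{\mathbb{Z}}
\def \C{\mathbb{C}}
\def \h{\mathfrak{h}}
\def \g{\mathfrak{g}}
\def \hn{\hat{\nu}}
\def \nb{\bar{\mathfrak{n}}[\hat{\nu}]}

\begin{document}

\title[The principal subspace of the basic $A_2^{(2)}$-module]
{A short proof of the presentation of the principal subspace of the
basic $A^{(2)}_2$--module}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calinescu, Lepowsky and Milas described the principal subspace of the
basic module for the twisted affine Lie algebra $A_2^{(2)}$ by
generators and relations. We give a short, direct proof of their
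theorem. It rests on the fact that a symmetric polynomial vanishing on
the diagonals is divisible by the square of the Vandermonde
determinant. The proof also shows that one of their three families of
quadratic relations suffices, and it identifies the principal subspace
with a polynomial subring of the Fock space.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to a standard module for an
affine Lie algebra its principal subspace, which is generated from a
highest weight vector by the modes of the positive root vectors. To
give a presentation of this subspace is to find generators for the
left ideal annihilating that vector. Calinescu, Lepowsky and Milas
developed a vertex-algebraic method for proving such presentations
(\cite{CLM08}, \cite{CLM10}), and in \cite{CLM14} they carried it over
to the principal subspace $W_L^T$ of the basic $A_2^{(2)}$-module
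$V_L^T$. Their main result, Theorem 7.1 of \cite{CLM14}, says that the
annihilator is generated by the nonnegative modes and three families
of quadratic elements.

Their proof is by minimal counterexample. It uses two shifting maps on
the enveloping algebra, two lemmas that follow each family of
relations through these maps, and two operators realizing the shifts
on $W_L^T$, one of which is the constant term of a twisted
$\Delta$-operator. Maps of this kind also underlie the extensions of
the theorem to $A_{2n}^{(2)}$ by Calinescu, Milas and Penn \cite{CMP}
and to higher levels by Calinescu, Penn and Sadowski \cite{CPS}. A
second route to presentations goes through quasi-particle bases, as in
the work of Butorac and Ko\v{z}i\'c \cite{BK} on untwisted algebras;
for $A_{2n}^{(2)}$ such bases are due to Takenaka \cite{T}. On that
route one orders the monomials, straightens them, and proves
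separately that those which remain are linearly independent.

In this paper we prove the theorem of \cite{CLM14} without shifting
maps and without straightening. Let $A(w)$ be the generating series of
the modes of a simple root vector, and let $v$ be a vector satisfying
the proposed relations. The series
\[
\prod_{r<s}(w_r+w_s)\,A(w_1)\cdots A(w_n)\,v
\]
is symmetric, and the first family of relations makes it vanish for
$w_{n-1}=w_n$. Hence it is divisible by $\prod_{r<s}(w_r-w_s)^2$. The
coefficients of the quotients span the module generated by $v$, and in
$V_L^T$ they are the monomials in a sequence of algebraically
independent elements. So there are no further relations. Because of
the symmetry, the relations are applied only to $v$ and never have to
be moved past other operators. The only result on $V_L^T$ that we
quote is Lepowsky's construction of it \cite{L}, which is needed to
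state the theorem.

The method has well-known antecedents in the untwisted theory. The
description of the dual of a principal subspace by symmetric functions
with prescribed zeros and poles is due to Feigin and Stoyanovsky
\cite{FS}; see also \cite{FKLMM} and \cite{AKS}. Vertex operators are
used in \cite{FJMMT} to show that the expected functions all occur.
Our contribution is to adapt these ideas to the noncommuting modes of
$A_2^{(2)}$, in a form that uses only a left ideal and requires
neither a description of the dual space nor a comparison of
characters.

The paper is arranged as follows. Section 2 recalls the construction
of $V_L^T$ and writes it in polynomial coordinates. In Section 3 we
recall the relations and observe that the first family implies the
other two. Section 4 introduces the symmetric series. In Section 5 we
prove the presentation (Theorem \ref{main-thm}) and read off the exact
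sequence and the graded dimension found in \cite{CLM14}.

\section{Vertex operator construction of the basic $A_2^{(2)}$-module}

In this section we recall the part of the construction of \cite{L}
that we need, with the normalizations of Section 3 of \cite{CLM14}.

Let $\g=\mathfrak{sl}(3,\C)$, with Cartan subalgebra $\h$, identified
with $\h^*$ by the trace form $\langle\cdot,\cdot\rangle$. The simple
roots satisfy $\langle\alpha_j,\alpha_j\rangle=2$ and
$\langle\alpha_1,\alpha_2\rangle=-1$. Let $L$ be the root lattice and
$\nu$ the isometry interchanging $\alpha_1$ and $\alpha_2$. Choose
root vectors with $[x_{\alpha_1},x_{\alpha_2}]=x_{\alpha_1+\alpha_2}$,
and extend $\nu$ to the automorphism $\hn$ of $\g$, of order $4$, such
that
\[
\hn x_{\alpha_1}=ix_{\alpha_2},\qquad
\hn x_{\alpha_2}=ix_{\alpha_1},\qquad
\hn x_{\alpha_1+\alpha_2}=x_{\alpha_1+\alpha_2}.
\]
For $u\in\g$ let $u_{(j)}$ be the component of $u$ in the
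$i^j$-eigenspace $\g_{(j)}$ of $\hn$, and put
$u^{\hn}(m)=u_{(4m)}\otimes t^m$ for $m\in\frac14\Z$. These elements
and a central element ${\bf k}$ span the affine Lie algebra
$\hat{\g}[\hn]$ of type $A_2^{(2)}$, whose bracket is
\[
[u\otimes t^m,u'\otimes t^n]=[u,u']\otimes t^{m+n}
+\langle u,u'\rangle\, m\,\delta_{m+n,0}\,{\bf k}.
\]
Let $\hat{\h}[\nu]$ be the subalgebra spanned by ${\bf k}$ and the
$\beta^{\hn}(m)$ with $\beta\in\h$. We have $\h_{(1)}=\h_{(3)}=0$, and
$\h_{(2j)}$ is spanned by
$(\alpha_1)_{(2j)}=\frac12(\alpha_1+(-1)^j\alpha_2)$. So the negative
part $\hat{\h}[\nu]^-$ has the basis
\[
p_j=2\alpha_1^{\hn}(-j/2),\qquad j\ge1 .
\]

Set
\[
V_L^T=S(\hat{\h}[\nu]^-)\otimes U_T,\qquad
U_T\simeq\C[L/\Z(\alpha_1-\alpha_2)].
\]
The first factor is the Fock space, with ${\bf k}=1$, for the modes
$\beta^{\hn}(m)$, $m\neq0$. The second carries an invertible operator
$e_{\alpha_1}$ and has the basis $e_{\alpha_1}^n\cdot1$, $n\in\Z$, on
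which $\beta\in\h_{(0)}$ acts by the scalars
$n\langle\beta,\alpha_1\rangle$. For $\beta\in\h$ let
\[
E^{\pm}(\beta,x)=\exp\Bigl(\sum_{m\in\frac12\Z,\ \pm m>0}
\frac{\beta^{\hn}(m)}{m}\,x^{-m}\Bigr).
\]

\begin{theorem}\label{construction} (Theorem 9.1 of \cite{L})
The action of $\hat{\h}[\nu]$ extends to an action of $\hat{\g}[\hn]$
on $V_L^T$ in which
\begin{equation}\label{vertex-operator}
\sum_{m\in\frac14\Z}x_{\alpha_1}^{\hn}(m)\,x^{-m-1}
=c\,E^-(-\alpha_1,x)E^+(-\alpha_1,x)\,e_{\alpha_1}\,
x^{(\alpha_1)_{(0)}-3/4},
\end{equation}
where $c$ is a nonzero constant. This is the basic module. Its highest
weight vector $v_\Lambda=1$ is annihilated by $u^{\hn}(m)$ for all
$u\in\g$ and $m\ge0$.
\end{theorem}

We put $y=c\,e_{\alpha_1}$ and regard $V_L^T$ as the commutative ring
$\C[p_1,p_2,\dots][y,y^{-1}]$. Define $\xi_k\in V_L^T$ by
\begin{equation}\label{xi}
\xi(z)=\sum_{k\ge0}\xi_kz^k=y\exp\Bigl(\sum_{j\ge1}\frac{p_j}{j}z^j\Bigr).
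\end{equation}
Then $\xi_0=y$, and for $k\ge1$ the ratio $\xi_k/y$ is $p_k/k$ plus a
polynomial in $p_1,\dots,p_{k-1}$. Hence {\it the elements
$\xi_0,\xi_1,\xi_2,\dots$ are algebraically independent.}

Write $w=x^{1/2}$, and for $\beta$ in the weight lattice of $\g$ set
$T_\beta(w)=E^+(-\beta,x)\,x^{\beta_{(0)}}$. For $j\ge1$ the element
$2\beta^{\hn}(j/2)$ acts as
$j\langle\beta,\alpha_1+(-1)^j\alpha_2\rangle\,\partial/\partial p_j$.
By Taylor's formula, $T_\beta(w)$ is therefore the algebra
homomorphism $V_L^T\to V_L^T[w,w^{-1}]$ given by
\[
p_j\mapsto p_j-\langle\beta,\alpha_1\rangle w^{-j}
-\langle\beta,\alpha_2\rangle(-w)^{-j},\qquad
y\mapsto w^{\langle\beta,\alpha_1+\alpha_2\rangle}y .
\]
Substituting in (\ref{xi}), we get
\begin{equation}\label{T-xi}
T_\beta(w)\,\xi(z)=(w-z)^{\langle\beta,\alpha_1\rangle}
(w+z)^{\langle\beta,\alpha_2\rangle}\,\xi(z),
\end{equation}
where the binomials are expanded in nonnegative powers of $z$.

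\section{The principal subspace and its relations}

Let $\nb$ be the Lie algebra spanned by the $x_\alpha^{\hn}(m)$ with
$\alpha\in\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$ and
$m\in\frac14\Z$, and let $\nb_+$ be the span of those with $m\ge0$. We
abbreviate $U=U(\nb)$.

\begin{defn} (\cite{CLM14})
The principal subspace $W_L^T$ of $V_L^T$ is the image of the map
\[
f_\Lambda:U\longrightarrow V_L^T,\qquad u\mapsto u\cdot v_\Lambda .
\]
\end{defn}

The relations of \cite{CLM14} are the following finite sums, indexed
by $t\in\frac14\Z$. In them $n,n_1,n_2$ run through the negative
elements of $\frac14+\frac12\Z$, and $m,m_1,m_2$ run through the
negative integers:
\begin{align}
R^0_{1;t}&=\sum_{n_1+n_2+\frac12=-t}
\Bigl(x_{\alpha_1}^{\hn}(n_1+\tfrac12)\,x_{\alpha_1}^{\hn}(n_2)
+x_{\alpha_1}^{\hn}(n_1)\,x_{\alpha_1}^{\hn}(n_2+\tfrac12)\Bigr),
&&t\ge\tfrac12,\label{R1}\\
R^0_{1,2;1;t}&=\sum_{m+n=-t}
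x_{\alpha_1+\alpha_2}^{\hn}(m)\,x_{\alpha_1}^{\hn}(n),
&&t\ge\tfrac54,\label{R2}\\
R^0_{1,2;t}&=\sum_{m_1+m_2=-t}
x_{\alpha_1+\alpha_2}^{\hn}(m_1)\,x_{\alpha_1+\alpha_2}^{\hn}(m_2),
&&t\ge2.\label{R3}
\end{align}
Let $I_\Lambda$ be the left ideal of $U$ generated by $\nb_+$ and
(\ref{R1})--(\ref{R3}). Let $I'_\Lambda\subset I_\Lambda$ be the left
ideal generated by $\nb_+$ and (\ref{R1}) alone.

It is convenient to index the modes by integers. For $k\in\Z$ put
\[
a_k=x_{\alpha_1}^{\hn}(-\tfrac14-\tfrac k2)
=\tfrac12\bigl(x_{\alpha_1}-(-1)^kx_{\alpha_2}\bigr)\otimes t^{-1/4-k/2},
\qquad
b_k=x_{\alpha_1+\alpha_2}^{\hn}(-\tfrac k2),
\]
so that $b_k=0$ for odd $k$. These elements span $\nb$, and $\nb_+$ is
spanned by the $a_k$ with $k<0$ and the $b_k$ with $k\le0$. The $b_k$
are central in $U$, and
\begin{equation}\label{bracket}
[a_k,a_l]=\tfrac14\bigl((-1)^k-(-1)^l\bigr)\,
x_{\alpha_1+\alpha_2}\otimes t^{-(k+l+1)/2}
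=\tfrac12(-1)^k\,b_{k+l+1}.
\end{equation}
In particular $b_k=2[a_k,a_{-1}]$, so the $a_k$ generate $U$. Also
$[a_{k-1},a_l]+[a_k,a_{l-1}]=0$, which means that the series
$A(w)=\sum_{k\in\Z}a_kw^k$ satisfies
\begin{equation}\label{locality}
(w_1+w_2)\,[A(w_1),A(w_2)]=0 .
\end{equation}
In this notation (\ref{vertex-operator}) reads
\begin{equation}\label{A-on-V}
A(w)=\xi(w)\,T_{\alpha_1}(w)\qquad\mbox{on }V_L^T,
\end{equation}
and the nonempty sums (\ref{R1}) are
\begin{equation}\label{Rd}
R_d=R^0_{1;d/2}=\sum_{k,l\ge0,\ k+l=d}(a_{k-1}a_l+a_ka_{l-1}),
\qquad d\ge1 .
\end{equation}
For $d=0$ the same sum is $R_0=2a_0a_{-1}-\frac12b_0\in U\nb_+$. Thus
$R_d\in I'_\Lambda$ for all $d\ge0$.

\begin{lem}\label{one-family}
We have $I'_\Lambda=I_\Lambda$.
\end{lem}

\begin{proof}
The derivation $Du=2(ua_{-1}-a_{-1}u)$ of $U$ preserves $I'_\Lambda$,
since this is a left ideal containing $a_{-1}$. From $Da_k=b_k$,
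$Db_k=0$ and $b_{-1}=0$ we get
\[
DR_d=2b_da_{-1}+4\sum_{k,l\ge0,\ k+l=d-1}b_ka_l,\qquad
D^2R_d=4\sum_{k,l\ge0,\ k+l=d-1}b_kb_l .
\]
The terms containing $a_{-1}$ or $b_0$ lie in $U\nb_+$. The remaining
terms add up to $4R^0_{1,2;1;d/2-1/4}$ and $4R^0_{1,2;(d-1)/2}$,
respectively, and every nonempty sum (\ref{R2}) or (\ref{R3}) arises
in this way.
\end{proof}

\begin{remark}
{\em Similar commutators, with $a_0$ in place of $a_{-1}$, link the
three families in the proof of Lemma 6.2 of \cite{CLM14}.}
\end{remark}

\section{Certain symmetric series}

Let $M=U\cdot v$ be a cyclic $U$-module with $\nb_+\cdot v=0$. For
$n\ge0$ set
\begin{equation}\label{F}
F_n^v(w_1,\dots,w_n)=\prod_{1\le r<s\le n}(w_r+w_s)\;
A(w_1)\cdots A(w_n)\,v\ \in\ M[[w_1^{\pm1},\dots,w_n^{\pm1}]],
\end{equation}
so that $F_0^v=v$. We also write
$\delta_n=\prod_{1\le r<s\le n}(w_r-w_s)$.

\begin{lem}\label{series}
The series (\ref{F}) have the following properties:
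\begin{enumerate}
\item[(a)] $F_n^v$ is symmetric and lies in $M[[w_1,\dots,w_n]]$.
\item[(b)] $F_2^v(w,w)=\sum_{d\ge0}(R_d\cdot v)\,w^d$.
\item[(c)] The coefficients of the $F_n^v$, $n\ge0$, span $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The prefactor in (\ref{F}) is symmetric and divisible by
$w_r+w_{r+1}$, so (\ref{locality}) allows us to interchange $A(w_r)$
and $A(w_{r+1})$. Hence $F_n^v$ is symmetric. It contains no negative
power of $w_n$, because $a_kv=0$ for $k<0$. By symmetry it contains no
negative power of any variable.

(b) The coefficient of $w_1^kw_2^l$ in $F_2^v$ is
$(a_{k-1}a_l+a_ka_{l-1})v$, and by (a) it is zero unless $k,l\ge0$.

(c) Let $\varphi$ be a linear functional on $M$ that vanishes on all
these coefficients. The central elements $b_k$, $k\le0$, act as zero
on $M$, so by (\ref{bracket}) the operators $a_k$ and $a_l$ commute
when $k+l<0$. Thus each vector $a_{l_1}\cdots a_{l_m}v$ is annihilated
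by $a_k$ for all sufficiently negative $k$. Consequently
$\varphi(A(w_1)\cdots A(w_n)v)$ belongs to the field
$\C((w_1))\cdots((w_n))$ of iterated Laurent series. Its product with
the nonzero element $\prod_{r<s}(w_r+w_s)$ is $\varphi(F_n^v)=0$, so
it is zero. Since the $a_k$ generate $U$, we conclude that
$\varphi=0$.
\end{proof}

\begin{lem}\label{fock}
In $V_L^T$ we have
$F_n^{v_\Lambda}=\delta_n^2\;\xi(w_1)\cdots\xi(w_n)$.
\end{lem}

\begin{proof}
This is clear for $n=0$. For $n\ge1$, formula (\ref{A-on-V}) gives
\[
F_n^{v_\Lambda}=\prod_{s=2}^n(w_1+w_s)\;\xi(w_1)\,T_{\alpha_1}(w_1)\,
F_{n-1}^{v_\Lambda}(w_2,\dots,w_n).
\]
The map $T_{\alpha_1}(w_1)$ is multiplicative, and
$(w_1+w_s)\,T_{\alpha_1}(w_1)\xi(w_s)=(w_1-w_s)^2\xi(w_s)$ by
(\ref{T-xi}). The lemma follows by induction.
\end{proof}

\section{Main results}

The first equality below is Theorem 7.1 of \cite{CLM14}.

\begin{theorem}\label{main-thm}
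We have
\[
{\rm Ker}\;f_\Lambda=I_\Lambda=I'_\Lambda .
\]
Moreover, $W_L^T$ is the polynomial subring
$\C[\xi_0,\xi_1,\xi_2,\dots]$ of $V_L^T$.
\end{theorem}

\begin{proof}
By Lemma \ref{fock} we have $F_2^{v_\Lambda}(w,w)=0$, so every $R_d$
annihilates $v_\Lambda$, by Lemma \ref{series}(b). Hence
$I_\Lambda=I'_\Lambda\subset{\rm Ker}\;f_\Lambda$ (recall Lemma
\ref{one-family}). Let $M=U/I_\Lambda$, let $v\in M$ be the class of
$1$, and let $\pi:M\to W_L^T$ be the surjective $U$-module map with
$\pi(v)=v_\Lambda$. We must show that $\pi$ is injective.

By Lemma \ref{series}(b) we have $F_2^v(w,w)=0$. For $n\ge2$ the power
series
\[
F_n^v=\prod_{r<s,\ r\le n-2}(w_r+w_s)\;
A(w_1)\cdots A(w_{n-2})\,F_2^v(w_{n-1},w_n)
\]
therefore vanishes for $w_{n-1}=w_n$. Being symmetric, it vanishes
whenever two of the variables coincide. A symmetric polynomial with
this property is divisible by $\delta_n$; the quotient is
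antisymmetric, and so is divisible by $\delta_n$ again. We apply this
to each homogeneous component of $F_n^v$, expanded in a basis of $M$,
and obtain
\begin{equation}\label{division}
F_n^v=\delta_n^2\sum_{k_1,\dots,k_n\ge0}
v_{k_1,\dots,k_n}\,w_1^{k_1}\cdots w_n^{k_n},
\end{equation}
where the vectors $v_{k_1,\dots,k_n}\in M$ are symmetric in their
indices. For $n\le1$ this holds trivially, as $\delta_n=1$. By Lemma
\ref{series}(c), $M$ is spanned by the vectors
\begin{equation}\label{spanning}
v_{k_1,\dots,k_n},\qquad n\ge0,\quad k_1\ge\cdots\ge k_n\ge0 .
\end{equation}

Now apply $\pi$ to (\ref{division}), compare with Lemma \ref{fock},
and cancel $\delta_n^2$ in the integral domain
$V_L^T[[w_1,\dots,w_n]]$. We find that
\[
\pi(v_{k_1,\dots,k_n})=\xi_{k_1}\cdots\xi_{k_n}.
\]
Thus $\pi$ carries the spanning family (\ref{spanning}) to the family
of all monomials in the algebraically independent elements $\xi_k$,
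each monomial occurring once. Hence $\pi$ is injective, and its image
is $\C[\xi_0,\xi_1,\dots]$.
\end{proof}

\begin{remark}
{\em In \cite{CLM14} the theorem is also stated in terms of the
generating vector $v_\Lambda^N$ of the generalized Verma module and
the map $\pi_\Lambda:U\cdot v_\Lambda^N\to W_L^T$,
$u\cdot v_\Lambda^N\mapsto u\cdot v_\Lambda$. That form follows at
once:
${\rm Ker}\;\pi_\Lambda=({\rm Ker}\;f_\Lambda)\cdot v_\Lambda^N
=I_\Lambda\cdot v_\Lambda^N$.}
\end{remark}

The remaining results of Section 7 of \cite{CLM14} now become
statements about a polynomial ring. Let $\lambda_1\in\h$ be the
fundamental weight with $\langle\lambda_1,\alpha_1\rangle=1$ and
$\langle\lambda_1,\alpha_2\rangle=0$. The twisted $\Delta$-operator of
\cite{CLM14} is
\[
\Delta^T(\lambda_1,-x)
=i^{\alpha_1+\alpha_2}\,x^{(\lambda_1)_{(0)}}E^+(-\lambda_1,x)
=i^{\alpha_1+\alpha_2}\,T_{\lambda_1}(w),
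\]
and $\Delta^T_c(\lambda_1,-x)$ denotes its constant term.

\begin{theorem}\label{exact} (Theorem 7.2 of \cite{CLM14})
The sequence
\[
\begin{CD}
0 @>>> W_L^T @>{e_{\alpha_1}}>> W_L^T
@>{\Delta^T_c(\lambda_1,-x)}>> W_L^T @>>> 0
\end{CD}
\]
is exact.
\end{theorem}

\begin{proof}
The first map is multiplication by $c^{-1}\xi_0$ on
$W_L^T=\C[\xi_0,\xi_1,\dots]$. The operator $i^{\alpha_1+\alpha_2}$ is
the substitution $y\mapsto iy$. So, by (\ref{T-xi}),
$\Delta^T(\lambda_1,-x)$ restricts to the algebra homomorphism
$W_L^T\to W_L^T[w]$ given by $\xi_k\mapsto i(w\xi_k-\xi_{k-1})$, where
$\xi_{-1}=0$. Its constant term is obtained by setting $w=0$, and is
the algebra endomorphism $\xi_k\mapsto-i\xi_{k-1}$. This is
surjective, with kernel $\xi_0W_L^T$.
\end{proof}

Finally, $V_L^T$ is graded by charge and weight, the eigenvalues of
$\alpha_1+\alpha_2$ and of the Virasoro operator $L^{\hn}(0)$. The
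monomial $p_{j_1}\cdots p_{j_l}\,y^n$ has charge $n$ and weight
$\frac1{16}+\frac14n^2+\frac12(j_1+\cdots+j_l)$. As in \cite{CLM14},
put
\[
\chi'(x;q)={\rm tr}|_{W_L^T}\;x^{\alpha_1+\alpha_2}\,q^{4L^{\hn}(0)-1/4}.
\]

\begin{cor} (Corollaries 7.3 and 7.4 of \cite{CLM14})
We have
\[
\chi'(x;q)=\sum_{n\ge0}\frac{x^nq^{n^2}}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}
=\prod_{n\ge1}(1+xq^{2n-1}),
\]
and hence $\chi'(x;q)=(1+xq)\,\chi'(xq^2;q)$.
\end{cor}

\begin{proof}
The basis vector $\xi_{k_1}\cdots\xi_{k_n}$, where
$k_1\ge\cdots\ge k_n\ge0$, contributes $x^nq^{n^2+2(k_1+\cdots+k_n)}$
to the trace. This gives the sum, which equals the product by Euler's
identity (see Chapter 2 of \cite{A}).
\end{proof}

\end{document}
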